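\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sw}{\mathrm{sw}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title{Tate duality and the ramification of torsors under an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
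\subjclass[2020]{11G10, 11S15, 14G20}
\keywords{Torsor, Tate duality, Herbrand function, universal norm, N\'eron model}

\begin{abstract}
Let $K$ be a local field, $A$ an abelian variety over $K$, and $B$ its dual.
We compare, under Tate duality, the congruence filtration of $B(K)$ with the
filtration of $\HH^1(K,A)$ by the ramification of splitting fields. If $A$
becomes semistable over a tame extension, the two filtrations are exact
annihilators of each other at every positive integer, with no assumption of
ordinarity. For an arbitrary $A$, we compute the annihilators beyond the last
break of the extension giving semistable reduction. We deduce that the two
filtrations are dual at all large integers if and only if the elementary
divisors of base change of $B$ are less than $1$. For elliptic curves we compute
the annihilators at every level and for every reduction type.
\end{abstract}

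\maketitle

\section*{Introduction}

Let $K$ be a complete discretely valued field with finite residue field $k$ of
characteristic $p$. For $v>0$, let $K^v$ be the fixed field of the upper
ramification group $G_K^v$. Let $A$ be an abelian variety over $K$, with dual
$B$. The N\'eron model of $B$ defines congruence subgroups $B(K)_n$, and
$\HH^1(K,A)$ is the Pontryagin dual of $B(K)$. The problem of describing the
annihilator of $B(K)_n$ goes back to Tate (\cite{Tate}). By analogy with local
class field theory, one expects it to consist of the torsors that have a point
over $K^n$. That such torsors do annihilate $B(K)_n$ is the easy direction; as
far as we recall, it appears in McCallum's study of the question
(\cite{McCallum}, which we cite from memory). Descriptions of another kind,
through Swan conductors of Brauer classes, are found in \cite{Yamazaki} and
\cite{BN}. We are concerned with the converse direction, where one has to
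produce a splitting field with prescribed ramification. We show that the expected
answer is correct when $A$ is tamely ramified. We show that it fails in general,
and decide exactly when it holds for large $n$. In the wild case it has to be
corrected by the Herbrand functions of the extensions of $K$. The corrected
formula (\ref{final}) is proved for all elliptic curves, for all tamely ramified
abelian varieties, and for every abelian variety beyond its own last ramification
break. We do not settle the remaining case, that of low levels for a wildly
ramified abelian variety of dimension at least $2$.

The computation of norms in Section \ref{sec2} follows the method of Serre
(\cite{Serre}, V) and Hazewinkel (\cite{Hazewinkel}). The reduction of formal
tori to class field theory is in the spirit of \cite{LR}. The outcome is an exact
counterpart, for the fields $K^v$, of the theorem of Coates and Greenberg on
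deeply ramified fields (\cite{CG}). Wild elliptic curves require a different
argument, on the regular model of the torsor.

\section{Reminders on ramification and on duality}

All extensions of $K$ are taken in a fixed separable closure. For $L/K$ finite,
we write $\OO_L$, $\m_L$, $k_L$ and $v_L$ for the ring of integers, the maximal
ideal, the residue field and the normalized valuation. We put $e_L=v_L(p)$, which
is infinite in characteristic $p$. We fix a uniformizer $\pi$ of $K$. The
completed maximal unramified extension of $L$ is denoted by $\breve L$.

\subsection{Ramification}

\subsubsection{}\label{herbrand}
We use \cite{Serre}, IV and V. For $L/K$ finite, let $\psi_{L/K}$ be the Herbrand
function and $\varphi_{L/K}$ its inverse. These functions are transitive in
towers. The function $\psi_{L/K}$ is convex, and $\psi_{L/K}(v)\geq v$. One has
$G_L^{\psi_{L/K}(v)}=G_K^v\cap G_L$, that is,
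\begin{equation}\label{compositum}
L^{\psi_{L/K}(v)}=L\,K^v .
\end{equation}
Let $b(L/K)\geq0$ be the last upper break, with $b(L/K)=0$ for a tame extension.
Thus $L\subset K^v$ if and only if $b(L/K)<v$. We write $K^{v+}$ for the union
of the $L$ with $b(L/K)\leq v$.

Let $m$ be the ramification index of $L/K$ and $d$ the exponent of its different.
The slopes of $\psi_{L/K}$ are integers, and they are less than $m$ before
$b(L/K)$. For $v\geq b(L/K)$ one has
\begin{equation}\label{linear}
\psi_{L/K}(v)=mv-(d-m+1).
\end{equation}
So $mv-\psi_{L/K}(v)$ has slope at least $1$ up to $b(L/K)$, whence
\begin{equation}\label{breakdiff}
b(L/K)\leq d-m+1\leq d .
\end{equation}

\subsubsection{}\label{towers}
We call \emph{tower} a finite extension obtained by a succession of cyclic
extensions of prime degree. Every finite Galois extension is a tower. The
function $\psi$ of a tower sends integers to integers.

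A \emph{wild step of break $t$} is a totally ramified cyclic extension $L/K$ of
degree $p$ with $b(L/K)=t$. For such an extension,
\begin{equation}\label{trace}
\psi_{L/K}(v)=\max\bigl(v,\;t+p(v-t)\bigr),\qquad
\Tr_{L/K}(\m_L^r)=\m_K^{\lceil (r+(p-1)t)/p\rceil}.
\end{equation}
A wild step of break $t$ exists for every integer $t$ prime to $p$ with
$1\leq t\leq e_K$ (\cite{FV}, III.2).

\begin{lemma}\label{room}
Let $0\leq w<v$. There is a tower $L\subset K^v$ such that
\[
\psi_{L/K}(w)+2<\psi_{L/K}(v)\leq e_L .
\]
\end{lemma}

\begin{proof}
Suppose that $v>e_K$. Choose $t\geq1$ prime to $p$ in $\{e_K-1,e_K\}$, so that
$t\geq e_K/2$. A wild step $L/K$ of break $t$ lies in $K^v$, and
\[
\frac{\psi_{L/K}(v)}{e_L}=\frac{v}{e_K}-\Bigl(1-\frac1p\Bigr)\frac{t}{e_K}
\leq\frac{v}{e_K}-\frac14 .
\]
By \eqref{compositum} we may repeat this inside $K^v$, until
$\psi_{L/K}(v)\leq e_L$. A tame Galois extension of $L$ then multiplies
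$\psi_{L/K}(w)$, $\psi_{L/K}(v)$ and $e_L$ by its ramification index, which can
be taken as large as we like.
\end{proof}

\subsection{N\'eron models and duality}

\subsubsection{}\label{levels}
By a formal group we mean a commutative formal Lie group. Let $\F$ be one, of
dimension $g$ over $\OO_K$. A choice of coordinates identifies its group of
$\OO_L$-points $\F(L)$ with $\m_L^g$. For real $r>0$ we put
\[
\F(L)_r=\bigl(\m_L^{\lceil r\rceil}\bigr)^g ,
\]
and for an integer $i\geq1$ we put
$\gr_i\F(L)=\F(L)_i/\F(L)_{i+1}\simeq k_L^g$.

Let $\B_L$ be the N\'eron model of $B$ over $\OO_L$. Applying the above to its
formal group, we obtain open subgroups
\[
B(L)_r=\ker\bigl(\B_L(\OO_L)\to\B_L(\OO_L/\m_L^{\lceil r\rceil})\bigr)
\]
of the compact group $B(L)$. If $B$ is semistable over $K$, the identity
component of $\B_L$ is obtained from that of $\B_K$ by base change.

\subsubsection{}\label{duality}
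Tate's pairing $B(K)\times\HH^1(K,A)\to\mathbf Q/\mathbf Z$ is a Pontryagin
duality (\cite{Tate}; \cite{Milne}, I.3.4 and III.7.8). The norm
$\N_{L/K}:B(L)\to B(K)$ is adjoint to the restriction $x\mapsto x_L$. Hence the
group of classes split by $L$ has annihilator $\N_{L/K}B(L)$. The annihilators of
the groups of classes split by $K^v$ and by $K^{v+}$ are therefore
\[
U^v=\bigcap_{L\subset K^v}\N_{L/K}B(L),\qquad
U^{v+}=\bigcap_{L\subset K^{v+}}\N_{L/K}B(L).
\]
In these intersections one may restrict to Galois extensions, or to towers.

\subsubsection{}\label{conductors}
We attach two numbers to a class $x\in\HH^1(K,A)$:
\[
c(x)=\inf\{\,b(L/K): x_L=0\,\},\qquad
\sw(x)=\min\{\,s\in\mathbf Z_{\geq0}: x\text{ annihilates }B(K)_{s+1}\,\}.
\]
For $v>0$, the class $x$ is split by $K^v$ if and only if $c(x)<v$. It
annihilates $B(K)_v$ if and only if $\sw(x)<v$.

\section{Herbrand functions and norms in formal groups}\label{sec2}

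In this section $\F$ is a formal group of dimension $g$ over $\OO_K$. We write
$\N_{L/K}$ for the norm $\F(L)\to\F(K)$, and $\mathrm{Nm}$ for the norm of
fields.

\subsection{Extensions of prime degree}

\subsubsection{}\label{formula}
Let $S(X_1,\dots,X_p)$ be the sum of $p$ points for the law of $\F$. This series
is invariant under cyclic permutation of the $X_j$. The invariant monomials are
the $X_1^I\cdots X_p^I$, where $I$ is a multi-index. Let $a_I\in\OO_K^g$ be their
coefficients. The other monomials fall into orbits of length $p$. Hence, if $L/K$
is a wild step, $r\geq1$ an integer and $z\in\F(L)_r$, then
\begin{equation}\label{normformula}
\N_{L/K}(z)\equiv\Tr_{L/K}(z)+\sum_{|I|\geq1}a_I\,\mathrm{Nm}(z)^I
\pmod{\Tr_{L/K}(\m_L^{2r})}.
\end{equation}
The trace and $\mathrm{Nm}$ are taken here coordinate by coordinate.

Setting all the $X_j$ equal gives $[p](X)\equiv\sum a_IX^{pI}$ modulo $\pi$. So
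$\sum a_IX^I$ reduces to the Verschiebung of $\F\otimes k$. We denote by $M$ the
matrix over $k$ of its linear part.

\begin{lemma}\label{graded}
Let $L/K$ be a wild step of break $t$, and $\psi=\psi_{L/K}$. For all $v>0$, the
norm sends $\F(L)_{\psi(v)}$ into $\F(K)_v$. Choose a uniformizer of $L$, and use
its norm as uniformizer of $K$. For an integer $i\geq1$, the induced map
$\gr_{\psi(i)}\F(L)\to\gr_i\F(K)$ is
\[
z\mapsto Mz^{(p)}\ \text{ if }i<t,\qquad
z\mapsto\beta z+Mz^{(p)}\ \text{ if }i=t,\qquad
z\mapsto\beta z\ \text{ if }i>t .
\]
Here $\beta\in k^\times$ depends on $i$, and $z^{(p)}=(z_1^p,\dots,z_g^p)$.
\end{lemma}

\begin{proof}
If $r\geq\psi(v)$, then $r\geq v$ and $(r+(p-1)t)/p\geq v$. The first assertion
thus follows from \eqref{trace} and \eqref{normformula}. Applied to $v$ slightly
larger than $i$, it shows that the graded map is defined.

Take $r=\psi(i)$. The terms with $|I|\geq2$ and the error term in
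\eqref{normformula} lie in $\m_K^{i+1}$. The terms with $|I|=1$ lie in
$\m_K^{i+1}$ if $i>t$, and give $Mz^{(p)}$ if $i\leq t$. The trace term lies in
$\m_K^{i+1}$ if $i<t$. If $i\geq t$, the trace induces an isomorphism
$\m_L^r/\m_L^{r+1}\to\m_K^i/\m_K^{i+1}$.
\end{proof}

\begin{corollary}\label{easy}
Let $L/K$ be a tower and $v>0$. Then
$\N_{L/K}\F(L)_{\psi_{L/K}(v)}\subset\F(K)_v$, with equality if $L\subset K^v$.
\end{corollary}

\begin{proof}
By transitivity and \eqref{compositum}, we may assume $L/K$ cyclic of prime
degree $\ell$. The image is compact, so surjectivity can be checked on the
$\gr_i$ with $i\geq v$. If $L/K$ is unramified, the graded maps are residual
traces. If $L/K$ is totally ramified and $\ell\neq p$, then
$\F(L)_{\ell v}\cap\F(K)=\F(K)_v$. On this pro-$p$ group the norm is
multiplication by $\ell$, which is bijective. For a wild step, apply
\ref{graded}.
\end{proof}

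\subsection{Universal norms}

We now look for extensions whose norms are as small as \ref{easy} permits.

\begin{prop}\label{nilpotent}
Suppose that $z\mapsto Mz^{(p)}$ is nilpotent. For every $v>0$ there is a tower
$L\subset K^v$ with $\N_{L/K}\F(L)\subset\F(K)_v$.
\end{prop}

\begin{proof}
The hypothesis says that $MM^{(p)}\cdots M^{(p^{g-1})}=0$, so it persists over
finite extensions. We first prove the following assertion by induction on the
integer $i\geq1$, for all $K$ and $v$ at once.
\begin{quote}
$(\ast_i)$ If $i+1<v$ and $i+1\leq e_K$, there is a tower $L\subset K^v$ with
$\N_{L/K}\F(L)\subset\F(K)_i$.
\end{quote}
For $i=1$, take $L=K$. Assume $(\ast_i)$, and suppose that $i+2<v$ and
$i+2\leq e_K$. Choose $t\in\{i+1,i+2\}$ prime to $p$, and successive wild steps
$K=K_0\subset\dots\subset K_g$, all of break $t$. Since
$\psi_{K_j/K}(v)\geq v>t$, they lie in $K^v$. Use as uniformizers the norms of a
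uniformizer of $K_g$. By \ref{graded}, the norm sends $\F(K_g)_i$ to $\F(K)_i$.
On $\gr_i$ it is the $g$-th iterate of $z\mapsto Mz^{(p)}$, which is zero. So it
sends $\F(K_g)_i$ into $\F(K)_{i+1}$. Applying $(\ast_i)$ to $K_g$ and
$\psi_{K_g/K}(v)$, we get $(\ast_{i+1})$.

Now let $v$ be arbitrary, and $n=\lceil v\rceil$. Apply \ref{room} with $w=n-1$,
and let $K'$ be the tower obtained. Put $i=\psi_{K'/K}(n-1)+1$. Then $(\ast_i)$
applies to $K'$ and $\psi_{K'/K}(v)$. It gives a tower $L\subset K^v$ with
$\N_{L/K'}\F(L)\subset\F(K')_i$. As $\varphi_{K'/K}(i)>n-1$, Corollary \ref{easy}
gives $\N_{K'/K}\F(K')_i\subset\F(K)_n$.
\end{proof}

\begin{prop}\label{torus}
Let $\T$ be a formal torus over $\OO_K$, and $n\geq1$ an integer. There is a
tower $L$ with $b(L/K)\leq n-1$ and $\N_{L/K}\T(L)\subset\T(K)_n$.
\end{prop}

\begin{proof}
Fix an isomorphism $\T\simeq\widehat{\mathbf G}_m^h$ over $\OO_{\breve K}$. The
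descent datum is a matrix $u\in\mathrm{GL}_h(\mathbf Z_p)$. If $L/K$ has residue
degree $f$, and $\Phi$ is the Frobenius of $\breve L/L$, then
\[
\T(L)=\{z\in(1+\m_{\breve L})^h:\ \Phi(z)=z^{u^f}\}.
\]
Choose $s$ with $(1+\m_{\breve K})^{p^s}\subset1+\m_{\breve K}^n$, and then $f$
with $u^f\equiv1\bmod p^s$. Let $K'/K$ be unramified of degree $f$. Let $L/K'$ be
the abelian extension with norm group $\pi^{\mathbf Z}(1+\m_{K'}^n)$. It is
totally ramified, and $b(L/K)\leq n-1$ (\cite{Serre}, XV).

Let $z\in\T(L)$. Then $\Phi(z)/z=y^{p^s}$ for some $y\in(1+\m_{\breve L})^h$. The
map $y_1\mapsto\Phi(y_1)/y_1$ is surjective on this group, because it is so on
each graded piece. Write $y=\Phi(y_1)/y_1$. Then $z=z_0\,y_1^{p^s}$ with
$z_0\in(1+\m_L)^h$. Since $\Gal(\breve L/\breve K)=\Gal(L/K')$, we obtain
\[
\N_{L/K'}(z)=\mathrm{Nm}(z_0)\,\mathrm{Nm}(y_1)^{p^s}\in(1+\m_{\breve K}^n)^h .
\]
Thus $\N_{L/K'}(z)\in\T(K')_n$, and its norm to $K$ lies in $\T(K)_n$.
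\end{proof}

\subsubsection{}\label{devissage}
Suppose that $\F\otimes k$ has finite height. Then $\F$ corresponds to a
connected $p$-divisible group (\cite{Tate2}, 2.2). The connected--\'etale
sequence of the dual group gives an exact sequence of formal groups
\[
0\to\T\to\F\to\Hh\to0 ,
\]
where $\T$ is a formal torus and the dual of $\Hh$ is connected. The Verschiebung
of $\Hh\otimes k$ is then topologically nilpotent, so $\Hh$ satisfies the
hypothesis of \ref{nilpotent}. The map $\F\to\Hh$ is formally smooth, so
$\F(L)_r\to\Hh(L)_r$ is surjective for all $L$ and $r$. Over the perfect field
$k$ the sequence splits canonically.

\begin{theorem}\label{formal}
Suppose that $\F\otimes k$ has finite height. For every $v>0$ there is a tower
$L\subset K^v$ such that $\N_{L/K}\F(L)=\F(K)_v$.
\end{theorem}

\begin{proof}
By \ref{torus} with $n=\lceil v\rceil$, there is a tower $K'\subset K^v$ with
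$\N_{K'/K}\T(K')\subset\F(K)_v$. Put $v'=\psi_{K'/K}(v)$. By \ref{nilpotent},
there is a tower $L/K'$ inside $K^v$ with $\N_{L/K'}\Hh(L)\subset\Hh(K')_{v'}$.
Hence
\[
\N_{L/K'}\F(L)\subset\T(K')+\F(K')_{v'} .
\]
By \ref{easy}, the norm to $K$ of the right-hand side lies in $\F(K)_v$. The
reverse inclusion also follows from \ref{easy}.
\end{proof}

\section{Comparison of the filtrations}

\subsection{The semistable case}

\begin{lemma}\label{inclusion}
For any $A$, any finite $L/K$ and any $v>0$, one has
\[
\N_{L/K}B(L)_{\psi_{L/K}(v)}\subset U^v .
\]
Equivalently, $\varphi_{L/K}(\sw(x_L))\leq c(x)$ for all $x\in\HH^1(K,A)$.
\end{lemma}

\begin{proof}
Let $\F$ be the formal group of $\B_K$. For each finite $K'/K$, the group
$\F(K')$ is a subgroup of $B(K')$, compatibly with norms. So \ref{easy} gives
$B(K)_v\subset U^v$. If $x$ is split by $K^v$, then $x_L$ is split by
$L^{\psi_{L/K}(v)}$, by \eqref{compositum}. It therefore annihilates
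$B(L)_{\psi_{L/K}(v)}$, by the case just treated.
\end{proof}

\begin{theorem}\label{semistable}
Suppose that $A$ is semistable. Then $U^v=B(K)_v$ for all $v>0$, and this group
is the norm group of a single tower $L\subset K^v$. In particular
$c(x)=\sw(x)$ is an integer for every $x\in\HH^1(K,A)$.
\end{theorem}

\begin{proof}
Let $\mathcal G$ be the identity component of $\B_K$, and $\F$ its formal group,
which has finite height. In view of \ref{formal} and \ref{inclusion}, it is
enough to find a tower $L\subset K^v$ with $\N_{L/K}B(L)\subset\F(K)$. Indeed, we
can then apply this construction over the tower provided by \ref{formal}.

Let $D$ be the order of $\mathcal G(k)$. Take a tame Galois extension whose
ramification index exceeds $1/v$ and is divisible by the prime-to-$p$ part of
$D$. Follow it by enough wild steps of break $1$. We get a tower
$K_1\subset K^v$ whose ramification index $m$ is divisible by $D$. For
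$P\in\mathcal G(\OO_{K_1})$, the reduction of $\N_{K_1/K}P$ is $m$ times the
residual trace of the reduction of $P$. It is therefore zero, and
$\N_{K_1/K}\mathcal G(\OO_{K_1})\subset\F(K)$.

Next, let $f$ be the degree of a residue extension over which the component group
of $\B_{K_1}$ becomes constant, and let $D'$ be the order of that group. Let
$L/K_1$ be unramified of degree $fD'$. N\'eron models commute with this base
change, and the norm is zero on the component group. Hence
$\N_{L/K_1}B(L)\subset\mathcal G(\OO_{K_1})$.
\end{proof}

\subsubsection{}
We can also decide when the infimum $c(x)$ is attained. Keep $A$ semistable. The
splitting of \ref{devissage} over $k$ gives, for $n\geq1$, a decomposition
\[
B(K)_n/B(K)_{n+1}=\mathfrak t_n\oplus\mathfrak h_n,\qquad
\mathfrak t_n=\gr_n\T(K).
\]
The reduction of $A$ is called ordinary if $\Hh=0$.

\begin{prop}\label{attained}
Suppose that $A$ is semistable, and let $n\geq1$ be an integer. Then $U^{n+}$ is
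the inverse image of $\mathfrak h_n$ in $B(K)_n$. In particular, all the classes
with $\sw(x)=n$ have a splitting field with last break $n$ if and only if the
reduction is ordinary.
\end{prop}

\begin{proof}
We have $B(K)_{n+1}\subset U^{n+}\subset B(K)_n$ by \ref{semistable}. Choose
coordinates on $\F$ that reduce to product coordinates on $\F\otimes k$. The
matrix $M$ is then block diagonal.

For a tower $L\subset K^{n+}$, consider the map
$\gr_{\psi_{L/K}(n)}\F(L)\to\gr_n\F(K)$ induced by the norm. By \ref{graded} and
the proof of \ref{easy}, it is a composite of residual traces, of multiplications
by nonzero scalars, and of maps $z\mapsto\beta z+Mz^{(p)}$. Each of these
respects the decomposition. Each is surjective on the $\mathfrak h$-part, where
$z\mapsto\beta^{-1}Mz^{(p)}$ is nilpotent. So $\N_{L/K}B(L)$ contains the inverse
image of $\mathfrak h_n$.

Conversely, by \ref{torus} we may choose $L\subset K^{n+}$ with
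$\N_{L/K}\T(L)\subset\T(K)_{n+1}$. The graded map then has image $\mathfrak h_n$.
By \ref{semistable}, $B(L)_{\psi_{L/K}(n)}$ is the norm group of an extension of
$L$ contained in $LK^n\subset K^{n+}$. This gives the other inclusion.
\end{proof}

\subsection{Descent from the semistable case}

\subsubsection{}\label{E}
Let $A$ be arbitrary. Fix a finite Galois extension $E/K$ over which it becomes
semistable. Let $G$ be the Galois group and $m$ the ramification index.

\begin{prop}\label{descent}
For $v>0$, the quotient $U^v/\N_{E/K}B(E)_{\psi_{E/K}(v)}$ is killed by the order
of $G^v$. In particular
\[
U^v=\N_{E/K}B(E)_{\psi_{E/K}(v)}\qquad\text{for }v>b(E/K).
\]
\end{prop}

\begin{proof}
The quotient makes sense by \ref{inclusion}. Suppose that $x$ annihilates the
closed subgroup $\N_{E/K}B(E)_{\psi_{E/K}(v)}$. By \ref{semistable} and
\eqref{compositum}, $x$ is split by $EK^v$. This field has degree $|G^v|$ over
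$K^v$, so $|G^v|\,x$ is split by $K^v$. Hence $x$ annihilates $|G^v|\,U^v$, and
we conclude by duality.
\end{proof}

\begin{corollary}\label{tame}
If $E/K$ is tame, then $U^v=B(K)\cap B(E)_{mv}$ for all $v>0$, and
$U^n=B(K)_n$ for every integer $n\geq1$.
\end{corollary}

\begin{proof}
There is $\lambda\in k_E$ with $\sum_{\sigma\in G}\sigma\lambda=1$. So in a
$k_E$-vector space with a semilinear action of $G$, every invariant vector is a
norm. Apply this to the graded pieces of $B(E)_{mv}$. By successive
approximation, $\N_{E/K}B(E)_{mv}=B(K)\cap B(E)_{mv}$, and the first assertion
follows from \ref{descent}.

By Edixhoven's theorem (\cite{Edixhoven}, 4.2), the map from $\B_K$ to the Weil
restriction of $\B_E$ is a closed immersion when $E/K$ is tame. Therefore
$B(K)\cap B(E)_{mn}=B(K)_n$.
\end{proof}

\subsubsection{}
Put $\Lambda=\Lie(\B_K)$ and $\Lambda_E=\Lie(\B_E)$, and write
\[
\Lambda_E/(\Lambda\otimes\OO_E)\simeq\bigoplus_i\OO_E/\m_E^{mc_i}.
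\]
The rational numbers $c_i\geq0$ do not depend on $E$. They are the
\emph{elementary divisors of base change} of $B$.

\begin{corollary}\label{criterion}
If all the $c_i$ are less than $1$, then $U^n=B(K)_n$ for every large enough
integer $n$. Otherwise $U^n\neq B(K)_n$ for every large enough $n$.
\end{corollary}

\begin{proof}
Let $\mathfrak D$ be the different of $E/K$, and put
$\Lambda'=\m_E^{m-1}\mathfrak D^{-1}\Lambda_E$. In formal coordinates on $\B_K$,
the group $B(K)_n$ is $\pi^n\Lambda$. By \eqref{linear}, in formal coordinates on
$\B_E$, the group $B(E)_{\psi_{E/K}(n)}$ is $\pi^n\Lambda'$ for large $n$. The
norm is a $K$-analytic map whose differential at the origin is $\Tr_{E/K}$. So
for large $n$ it sends $\pi^n\Lambda'$ into $\pi^n\Lambda$ if and only if
$\Tr_{E/K}\Lambda'\subset\Lambda$.

By the definition of the different, this last condition means
$\Lambda'\subset\mathfrak D^{-1}(\Lambda\otimes\OO_E)$. Equivalently
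$\m_E^{m-1}\Lambda_E\subset\Lambda\otimes\OO_E$, that is, $c_i<1$ for all $i$.
Since $B(K)_n\subset U^n$ in all cases, the corollary follows from
\ref{descent}.
\end{proof}

\begin{remark}
The second case occurs. Take the quadratic twist by $-1$ of an elliptic curve
over $\mathbf Q_2$ with good reduction. The twist has bad reduction, and the
valuation of its minimal discriminant $\Delta$ is divisible by $12$. Hence
$c_1=v_K(\Delta)/12\geq1$.
\end{remark}

\subsection{Curves of genus one}

\subsubsection{}\label{genusone}
Suppose now that $A$ is an elliptic curve. Let $X$ be a torsor of class $x$, so
that $B=\Pic^0_{X/K}$. Let $\X$ be its minimal regular model over $\OO_K$. We use
three known facts.

\begin{enumerate}
\item[(a)] A point of $B(K)$ is annihilated by $x$ if and only if it is the class
of an invertible sheaf on $X$. Indeed, Tate's pairing with $x$ is, up to sign, the
obstruction map $\Pic^0_{X/K}(K)\to\mathrm{Br}(K)$ (\cite{Lichtenbaum},
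\cite{Milne}).

\item[(b)] Over $\OO_{\breve K}$, the identity of $B$ extends to a morphism of
functors $q$ from $\Pic^0_{\X}$ to the N\'eron model (\cite{Raynaud}; see also
\cite{LLR}, \S3). So an invertible sheaf that is trivial modulo $\pi^n$ defines a
point of the N\'eron model that is trivial modulo $\pi^n$.

\item[(c)] The geometric special fibre of $\X$ is a multiple of a Kodaira type
(see \cite{LLR}, \S6). The multiple divides the index of $X$. Hence every
component has multiplicity at most $6\,\mathrm{ind}(X)$.
\end{enumerate}

The proof below compares, through $q$, the congruence filtration with the level
up to which a fraction of the special fibre is a trivial divisor class. This
comparison is made in \cite{Tong}, in a much more precise form than we need.

\begin{prop}\label{bound}
Let $n\geq1$ be an integer with $p(n+1)\leq e_K$. If $x$ annihilates $B(K)_n$,
then $X$ has a point over a finite separable extension $L$ with
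\[
b(L/K)<6p(n+1)\,\mathrm{ind}(X).
\]
\end{prop}

The point of this bound is that it does not depend on the ramification of $A$.

\begin{proof}
An unramified extension of $K$ preserves the hypothesis, does not change the
breaks, and does not increase the index. So we may assume that the components of
the special fibre $\X_s$ are geometrically irreducible.

Put $r=n+1$ and $Y=\X\otimes\OO_K/\pi^{pr}$. Since $pr\leq e_K$, this is a scheme
of finite type over $\mathbf F_p$. Let $R$ be the completed local ring of $\X$ at
a closed point, with residue field $k'$ and regular parameters $\xi,\eta$. Then
\begin{equation}\label{local}
R/\pi^{pr}\simeq k'[[\xi,\eta]]/(\varpi^{pr}),
\end{equation}
where the series $\varpi$ represents $\pi$. This is clear in characteristic $p$.
In characteristic $0$, the ring $R$ is a quotient of $W(k')[[\xi,\eta]]$. The
kernel contains an element $p-u\varpi^{e_K}$ with $u$ a unit. This element is not
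in the square of the maximal ideal, so it generates the kernel, and
\eqref{local} follows. In particular $\Omega^1_{Y/\mathbf F_p}$ is locally free
of rank $2$.

\smallskip
\emph{The section $d\pi$ of $\Omega^1_{Y/\mathbf F_p}$ is not zero.} Suppose that
it is. In \eqref{local}, write
$\varpi=\sum_{0\leq a,b<p}g_{ab}^p\,\xi^a\eta^b$. Both partial derivatives of
$\varpi$ are divisible by $(\varpi^r)^p$. So $\varpi^r$ divides $g_{ab}$ for
$(a,b)\neq(0,0)$, and $\pi$ is a $p$-th power in $R/\pi^{pr}$. The Frobenius of
$Y$ is finite, so $\pi$ is a $p$-th power locally for the Zariski topology.

We can thus cover $\X_s$, hence $\X$, by open sets $V_i$ on which
\[
f_i^p=\pi u_i,\qquad f_i\in\OO(V_i),\quad u_i\in\OO(V_i)^\times,\quad
u_i\equiv1\bmod\pi^{pr-1}.
\]
As $\X$ is normal, the $f_i/f_j$ are units. Moreover $(f_i/f_j-1)^p$ is divisible
by $\pi^{pr-1}$, because $p$ is. By normality again,
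$f_i/f_j\equiv1\bmod\pi^n$. So the $f_i$ define a divisor $D$ with $pD=\X_s$, and
$\OO(D)$ is trivial modulo $\pi^n$.

Let $\breve\X=\X\otimes\OO_{\breve K}$, with its Frobenius automorphism $\Phi$.
For $j\geq1$, let $\Pi_j\subset\Pic(\breve\X)$ be the subgroup of classes that
are trivial modulo $\pi^j$. By Grothendieck's existence theorem,
\[
\Pic(\breve\X)=\varprojlim_j\Pic(\breve\X\otimes\OO_{\breve K}/\pi^j).
\]
The transition maps are surjective, since the fibres are curves. Each
$\Pi_j/\Pi_{j+1}$ is a $\Phi$-equivariant quotient of
$\HH^1(\X_s,\OO)\otimes_k\bar k$, on which $\Phi-1$ is surjective. By successive
approximation, $\Phi-1$ is surjective on $\Pi_n$. So there is
$\mathcal L\in\Pi_n$ with
\[
\Phi^*\mathcal L\simeq\mathcal L(D).
\]

The generic fibre of $\mathcal L$ defines a point $P\in B(\breve K)$ fixed by
$\Phi$. By (b), $P\in B(K)_n$. By (a), $P$ comes from an invertible sheaf on $X$,
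which extends to an invertible sheaf $\mathcal L_0$ on $\X$. Then
$\mathcal L\simeq\mathcal L_0(V)$ on $\breve\X$, with $V$ a vertical divisor. All
vertical divisors are fixed by $\Phi$. Hence $\Phi^*\mathcal L\simeq\mathcal L$,
and $D$ is principal on $\breve\X$. But a function with vertical divisor is
constant, so $D$ is an integral multiple of the special fibre. This contradicts
$pD=\X_s$.

\smallskip
\emph{Construction of $L$.} The scheme $Y$ has no embedded points. So $d\pi$ is
nonzero at the generic point of some component $C$ of $\X_s$. Let $\mu$ be its
multiplicity. Near a general closed point of $C$, the curve $C$ is smooth with
equation $\xi=0$, and no other component is present. There we have
$d\pi=\xi^j\omega$, where $j<\mu pr$ and $\omega$ does not vanish at the point.

Complete $\xi$ to a system of regular parameters $\xi,\eta$ of the completed
local ring $R$. After replacing $\eta$ by $\eta-\xi$ if necessary, the
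restriction of $\omega$ to $\eta=0$ does not vanish at the point. The ring
$R/\eta$ is the ring of integers of a finite extension $L$ of $K$, with
uniformizer $\xi$ and ramification index $\mu$. Clearly $X(L)\neq\emptyset$.

The cyclic module $\Omega^1_{\OO_L/\OO_K}$ reduces modulo $\pi^{pr}$ to
\[
\bigl(k'[[\xi]]/\xi^{\mu pr}\bigr)\,d\xi\big/(d\pi),
\]
which has length $j<\mu pr$. So $\Omega^1_{\OO_L/\OO_K}$ itself has length $j$.
Thus $L/K$ is separable, with different exponent $j$. By \eqref{breakdiff} and
(c),
\[
b(L/K)\leq j<6pr\,\mathrm{ind}(X). \qedhere
\]
\end{proof}

\subsubsection{}
The bound of \ref{bound} is crude, but it becomes sharp once it is applied high
enough in a suitable tower. This gives case (iii) of the following theorem.

\begin{theorem}\label{final}
Let $A$ be an abelian variety over $K$, with dual $B$. Let $E/K$ be a finite
Galois extension over which it becomes semistable, and let $v>0$. Assume one of
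the following conditions:
\begin{enumerate}
\item[(i)] $E/K$ is tame;
\item[(ii)] $v>b(E/K)$;
\item[(iii)] $A$ is an elliptic curve.
\end{enumerate}
Then a torsor under $A$ of class $x$ has a point over $K^v$ if and only if
\begin{equation}\label{main}
\sup_{L/K}\ \varphi_{L/K}\bigl(\sw(x_L)\bigr)<v ,
\end{equation}
where $L$ runs through the finite separable extensions of $K$. Equivalently,
\[
U^v=\bigcap_{0<w<v}\ \sum_{L/K}\N_{L/K}B(L)_{\psi_{L/K}(w)} .
\]
In cases {\rm(i)} and {\rm(iii)}, the supremum in \eqref{main} is equal to
$c(x)$. In case {\rm(i)}, for every integer $n\geq1$, the annihilator of
$B(K)_n$ is exactly the group of torsors that have a point over $K^n$.
\end{theorem}

\begin{proof}
Let $w_0$ be the supremum in \eqref{main}. By \ref{inclusion} we have
$w_0\leq c(x)$, so the condition is necessary.

Suppose that $w_0<v$. Then $x$ annihilates $\N_{E/K}B(E)_{\psi_{E/K}(v)}$. In
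case (ii), which includes (i), this group is $U^v$ by \ref{descent}. So $x$ is
split by $K^v$.

Consider case (iii), and let $X$ be the torsor. By \ref{room}, there are a tower
$K_0\subset K^v$ and an integer $t$ prime to $p$ such that
\[
w'<t<v'\leq e_{K_0},\qquad\text{where }w'=\psi_{K_0/K}(w_0),\quad
v'=\psi_{K_0/K}(v).
\]
Take successive wild steps $K_0\subset K_1\subset K_2\subset\cdots$, all of break
$t$. They lie in $K^v$, and by \eqref{trace}
\[
\psi_{K_j/K}(w_0)=w',\qquad
\psi_{K_j/K}(v)=t+p^j(v'-t),\qquad
e_{K_j}=p^je_{K_0}.
\]
By the definition of $w_0$, we have $\sw(x_{K_j})\leq w'<t$. So $x_{K_j}$
annihilates $B(K_j)_t$ for every $j$. For $j$ large,
\[
p(t+1)\leq e_{K_j}\qquad\text{and}\qquad
6p(t+1)\,\mathrm{ind}(X)\leq\psi_{K_j/K}(v).
\]
The index does not increase under base change. So \ref{bound} gives a point of
$X$ over an extension $L/K_j$ with $b(L/K_j)<\psi_{K_j/K}(v)$. By
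\eqref{compositum}, $L\subset K^v$.

Condition \eqref{main} says that $x$ annihilates
$\sum_L\N_{L/K}B(L)_{\psi_{L/K}(w)}$ for some $w<v$. These subgroups are open,
hence closed, so the formula for $U^v$ follows by duality. In cases (i) and (iii)
the criterion holds for every $v$, whence $c(x)=w_0$. The last assertion is
\ref{tame}.
\end{proof}

\begin{remark}
When $\dim A\geq2$ and $0<v\leq b(E/K)$, condition \eqref{main} remains
necessary. By \ref{descent}, it implies that $|G^v|\,x$ is split by $K^v$. We do
not know whether it implies that $x$ itself is split by $K^v$. The proof of
\ref{bound} uses the vanishing of $\HH^2(\X_s,\OO)$ to solve
$\Phi^*\mathcal L\simeq\mathcal L(D)$, and this vanishing is special to curves.
\end{remark}

\end{document}
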